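\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\bx}{\boldsymbol\xi}
\newcommand{\bd}{\mathbf d}
\newcommand{\be}{\mathbf e}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\dist}{\operatorname{dist}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A short construction of multi-bubble solutions]{A short construction of multi-bubble solutions for the Brezis--Nirenberg problem in four dimensions}
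\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{35B44, 35B33, 35J25}
\keywords{Brezis--Nirenberg problem; blowing-up solutions; Lyapunov--Schmidt reduction.}

\begin{abstract}
Pistoia, Rago and Vaira proved that the four-dimensional Brezis--Nirenberg problem has positive multi-bubble solutions near every stable critical set on which the lowest eigenvalue of the Green--Robin matrix is positive. We give a short, self-contained proof of their theorem. We solve the integral form of the equation in the unweighted space $L^\infty$. There the linearized operator is, up to a small error, a product of copies of one fixed invertible operator, and the reduced equations follow from the mean value property and Taylor's formula. The proof also yields a pointwise bound on the remainder.
\end{abstract}

\maketitle

\section{Introduction and main results}

This paper is concerned with the Brezis--Nirenberg problem \cite{BN}
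\[
-\Delta u=u^{\frac{N+2}{N-2}}+\e u\ \text{ in }\Omega,\qquad u>0\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega,
\]
where $\Omega\subset\R^N$ is a smooth bounded domain and $\e>0$. When $N\ge4$ its solutions may blow up as $\e\to0$. The behaviour of solutions with one peak was described by Han \cite{H} and Rey \cite{R}, and that of solutions with several peaks by K\"onig and Laurain \cite{KL}.

In the converse direction, for $N\ge5$ solutions with one peak were constructed by Rey \cite{R}, and solutions with several peaks by Musso and Pistoia \cite{MP}. For $N=3$, where blow-up occurs at a positive value of $\e$, see Musso and Salazar \cite{MS}. For $N=4$ the problem reads
\begin{equation}\label{pb}
-\Delta u=u^3+\e u\ \text{ in }\Omega,\qquad u>0\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega,
\end{equation}
and the concentration rates are exponentially small. Pistoia and Rocci \cite{PR} treated one peak, and Pistoia, Rago and Vaira \cite{PRV} any number of peaks. The scheme of \cite{PRV} was then applied to sign-changing solutions in \cite{PRV2}, and the linearized spectrum at the solutions of \cite{PRV} was studied by Cingolani, Yang and Zhao \cite{CYZ}. Our aim is to give a simpler proof of the main theorem of \cite{PRV}.

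\medskip
We need some notation. From now on $N=4$. We write the Dirichlet Green function of $-\Delta$ in $\Omega$ and the Robin function as
\[
G(x,y)=\Gamma(x-y)-H(x,y),\qquad \Gamma(x):=\frac1{4\pi^2|x|^2},\qquad \tau(x):=H(x,x).
\]
Fix $k\ge1$ and let $\Omega_k^*$ be the set of $k$-tuples $\bx=(\xi_1,\dots,\xi_k)$ of distinct points of $\Omega$. The Green--Robin matrix $M(\bx)$ has entries
\[
M_{ii}(\bx):=\tau(\xi_i),\qquad M_{ij}(\bx):=-G(\xi_i,\xi_j)\quad(i\ne j).
\]
Since $G>0$, the Perron--Frobenius theorem shows that its lowest eigenvalue $\Lambda_1(\bx)$ is simple and has a unit eigenvector $\be(\bx)$ with positive components (see also \cite{BLR}). Both depend smoothly on $\bx$. The bubbles are the functions
\[
U(y):=\frac{2\sqrt2}{1+|y|^2},\qquad U_{\delta,\xi}(x):=\frac1\delta\,U\Big(\frac{x-\xi}\delta\Big),
\]
which solve $-\Delta u=u^3$ in $\R^4$. We denote by $PU_{\delta,\xi}$ the solution in $H^1_0(\Omega)$ of $-\Delta v=U_{\delta,\xi}^3$.

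\begin{definition}\label{stable}
A set $\mathscr K$ is a stable critical set of $\Lambda_1$ if it has an open neighbourhood $\Theta\Subset\Omega_k^*$ such that $\mathscr K$ is the set of critical points of $\Lambda_1$ in $\overline\Theta$ and the Brouwer degree $\deg(\nabla\Lambda_1,\Theta,0)$ is not zero.
\end{definition}

\begin{theorem}\label{main}
Let $\mathscr K$ be a stable critical set of $\Lambda_1$, and assume that $\Lambda_1>0$ on $\mathscr K$. Then for every small $\e>0$ there are a solution $u_\e$ of \eqref{pb}, points $\bx_\e\in\Omega_k^*$ and rates $\delta_{1,\e},\dots,\delta_{k,\e}>0$ such that, as $\e\to0$,
\begin{equation}\label{rates}
\dist(\bx_\e,\mathscr K)\to0,\qquad \e\log\delta_{i,\e}^{-1}=8\pi^2\Lambda_1(\bx_\e)+O(\e),\qquad
\frac{\delta_{i,\e}}{\delta_{1,\e}}=\frac{\be_i(\bx_\e)}{\be_1(\bx_\e)}+O(\e),
\end{equation}
and
\begin{equation}\label{profile}
\Big\|u_\e-\sum_{i=1}^kU_{\delta_{i,\e},\xi_{i,\e}}\Big\|_{L^\infty(\Omega)}=O(\delta_{1,\e}),\qquad
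\Big\|u_\e-\sum_{i=1}^kPU_{\delta_{i,\e},\xi_{i,\e}}\Big\|_{H^1_0(\Omega)}=O(\e\delta_{1,\e}).
\end{equation}
In particular, every sequence $\e\to0$ has a subsequence along which $u_\e$ blows up exactly at the $k$ points of some $\bx_0\in\mathscr K$, with $\e\log\delta_{i,\e}^{-1}\to8\pi^2\Lambda_1(\bx_0)$. If $\mathscr K$ is a single point, this holds for the whole family.
\end{theorem}

This is \cite[Theorem 1.2]{PRV}, with the addition of the $L^\infty$ bound and of the error terms in \eqref{rates}. We have made two conventions explicit. The neighbourhood $\Theta$ contains no critical points outside $\mathscr K$, and the limit $\bx_0$ is taken along subsequences; both are implicit in the degree argument of \cite{PRV}. The factor $8\pi^2$ is missing from the statement in \cite{PRV}, but it is present in the ansatz there and in the statement in \cite{PRV2}.

The proof in \cite{PRV} is a reduction in $H^1_0(\Omega)$ around projected bubbles. It takes the solution of the infinite-dimensional equation from \cite{MP,PR}. It obtains the equations for the points from local Pohozaev identities, and it solves the reduced system through Schur complements and a lemma on the degree. We also perform a Lyapunov--Schmidt reduction, but for the integral equation in $L^\infty(\R^4)$, and each of the three steps becomes elementary.
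\begin{itemize}
\item The $L^\infty$ norm is invariant under dilations, and the operators attached to two different bubbles have a small product. So the linearized operator is almost a product of $k$ isometric copies of one invertible operator, and its uniform invertibility is immediate.
\item Our ansatz is a sum of radial functions with disjoint supports, so its error is given by an exact formula. The nonlinear terms are negligible, and all $5k$ reduced equations are read off from one Taylor expansion. No Pohozaev identity, boundary estimate or expansion of projected bubbles is needed.
\item In suitable coordinates the equations for the rates take the form $\ba+O(|\ba|^2)=0$, and a linear homotopy computes the degree.
\end{itemize}
Apart from textbook facts, the only result we quote is the nondegeneracy of $U$.

Several ingredients come from earlier work. The form of the rates and the use of the degree are those of \cite{PRV}. Truncated bubbles go back to \cite{BN}. Reductions in weighted sup norms were developed for critical problems by del Pino, Felmer and Musso \cite{DFM}. Adding a finite rank projection to make an operator invertible is a device of E.~Schmidt (see \cite{VT}). The decoupling of the integral operators of distant potential wells is familiar in spectral theory (see \cite{KS}). The matrix $S$ of Section \ref{sec:reduced} also appears in \cite{CYZ}.

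Section \ref{sec:reduction} contains the reduction and Section \ref{sec:reduced} the solution of the reduced problem. The estimates are proved in Appendix \ref{app}.

\section{The reduction procedure}\label{sec:reduction}

\subsection{Preliminaries}
Let $X:=L^\infty(\R^4)$. We write $\|\cdot\|$ both for its norm and for the norm of operators on $X$. For $x\notin\Omega$ and $y\in\Omega$ we set $G(x,y):=0$ and $H(x,y):=\Gamma(x-y)$. Then $H(x,\cdot)$ is harmonic in $\Omega$ for every $x\in\R^4$, and by the maximum principle
\begin{equation}\label{Hbound}
0\le H(x,y)\le\frac{1}{4\pi^2\dist(y,\partial\Omega)^2}\qquad(x\in\R^4,\ y\in\Omega).
\end{equation}
Since $0\le G(x,y)\le\Gamma(x-y)$, the operator $\cG f:=\int_\Omega G(\cdot,y)f(y)\,dy$ is bounded on $X$. We shall solve
\begin{equation}\label{int}
u=\cG(u^3+\e u),\qquad u\in X.
\end{equation}
Potentials will be estimated by Newton's formula: if $g\ge0$ depends only on $r=|x-\xi|$, then
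\begin{equation}\label{newton}
(\Gamma*g)(x)=\frac12\int_0^\infty\frac{g(r)\,r^3}{\max\{r,|x-\xi|\}^2}\,dr\le\frac12\int_0^\infty g(r)\,r\,dr.
\end{equation}

Let $Z_0:=U+y\cdot\nabla U$ and $Z_l:=\partial_lU$ for $l=1,\dots,4$. The nondegeneracy of $U$ (see \cite{R,BE}) is the statement that the solutions in $D^{1,2}(\R^4)$ of $-\Delta Z=3U^2Z$ are exactly the linear combinations of $Z_0,\dots,Z_4$. For $v\in X$ we define
\[
Tv:=\Gamma*(3U^2v),\qquad c_l(v):=\int_{\R^4}3U^2Z_l\,v,\qquad \Pi v:=\sum_{l=0}^4\frac{c_l(v)}{c_l(Z_l)}\,Z_l .
\]
These maps are bounded on $X$. We have $TZ_l=Z_l$, hence $c_l(Tv)=c_l(v)$ by Fubini's theorem. Also $c_l(Z_m)=0$ for $l\ne m$, by parity. Therefore
\begin{equation}\label{alg}
c_l\circ T=c_l\circ\Pi=c_l,\qquad \Pi^2=T\Pi=\Pi T=\Pi .
\end{equation}

\begin{lemma}\label{model}
The operator $I-T+\Pi$ is invertible on $X$.
\end{lemma}

\begin{proof}
Let $\|v\|\le1$. Then $|Tv|\le\Gamma*(3U^2)$, which tends to zero at infinity by \eqref{newton}, and $|\nabla Tv|\le|\nabla\Gamma|*(3U^2)\le C$. So $T$ is compact by the Arzel\`a--Ascoli theorem, and by the Fredholm alternative it suffices to prove injectivity.

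Suppose that $v-Tv+\Pi v=0$. Applying $\Pi$ gives $\Pi v=0$, so $v=Tv$. Since $U^2v\in L^{4/3}(\R^4)$, the function $v$ lies in $D^{1,2}(\R^4)$ and solves $-\Delta v=3U^2v$. By nondegeneracy, $v=\Pi v=0$.
\end{proof}

\subsection{The ansatz}
The parameters $(\bx,\bd,\lambda)$ range over a fixed compact subset $\mathscr C$ of $\Omega_k^*\times(0,\infty)^k\times(0,\infty)$. We set
\begin{equation}\label{delta}
\delta:=\exp(-8\pi^2\lambda/\e),\qquad \delta_i:=\delta d_i,\qquad U_i:=U_{\delta_i,\xi_i}.
\end{equation}
Throughout, $\e$ is small and all estimates are uniform on $\mathscr C$. Note that $\log\delta^{-1}=O(1/\e)$ and that $\delta$ is smaller than any power of $\e$.

Choose $\rho>0$ such that $\dist(\xi_i,\partial\Omega)\ge4\rho$ and $|\xi_i-\xi_j|\ge4\rho$ for $i\ne j$ on $\mathscr C$. Fix a smooth function $\chi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,\rho]$ and to $0$ on $[2\rho,\infty)$. Put $B_i:=B(\xi_i,\rho)$ and $\chi_i(x):=\chi(|x-\xi_i|)$, so that $\chi_i\chi_j=0$ for $i\neq j$. We seek a solution of \eqref{int} in the form
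\[
u=W+\phi,\qquad W:=\sum_{i=1}^k\chi_iU_i,\qquad\phi\in X.
\]

The rescaling $(R_iv)(y):=v(\xi_i+\delta_iy)$ is an isometry of $X$. We define
\[
T_i:=R_i^{-1}TR_i,\qquad \Pi_i:=R_i^{-1}\Pi R_i,\qquad c_{il}:=c_l\circ R_i,\qquad A_i:=T_i-\Pi_i .
\]
The norms of these maps do not depend on the parameters, and $T_iv=\Gamma*(3U_i^2v)$. By \eqref{alg},
\begin{equation}\label{algi}
A_i=(I-\Pi_i)T_i=T_i(I-\Pi_i),\qquad c_{il}\circ T_i=c_{il},\qquad c_{il}\circ A_i=0 .
\end{equation}

\subsection{An auxiliary system}
Let
\[
\cL:=I-\sum_iA_i,\qquad \cN(\phi):=\cG\big((W+\phi)^3+\e(W+\phi)\big)-W-\sum_iT_i\phi .
\]
For $u=W+\phi$, equation \eqref{int} reads $\cL\phi-\sum_i\Pi_i\phi=\cN(\phi)$. It is therefore satisfied if
\begin{equation}\label{aux}
\cL\phi=\cN(\phi)
\end{equation}
and
\begin{equation}\label{bif}
c_{il}(\phi)=0\qquad(i=1,\dots,k,\ \ l=0,\dots,4).
\end{equation}

\subsection{Solving equation (\ref{aux})}
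The map $\cN:X\to X$ is a cubic polynomial. We need three estimates, which are proved in Appendix \ref{app}.

\begin{lemma}\label{est}
We have
\begin{itemize}
\item[(i)] $\|T_iT_j\|=O(\delta^{4/3})$ for $i\ne j$;
\item[(ii)] $\|\cN(0)\|=O(\delta)$;
\item[(iii)] $\|\cN'(\phi)-\e\cG\|=O(\delta^{4/3})$, uniformly for $\|\phi\|\le\delta^{2/3}$.
\end{itemize}
\end{lemma}

\begin{proposition}\label{fixed}
For $\e$ small and $(\bx,\bd,\lambda)\in\mathscr C$, equation \eqref{aux} has a unique solution with $\|\phi\|\le\delta^{2/3}$. It satisfies $\|\phi\|=O(\delta)$. Both $\phi$ and the numbers $c_{il}(\phi)$ depend continuously on $(\bx,\bd,\lambda)$.
\end{proposition}

\begin{proof}
For $i\ne j$, \eqref{algi} and (i) give $A_iA_j=(I-\Pi_i)T_iT_j(I-\Pi_j)=O(\delta^{4/3})$. Hence
\[
\cL=(I-A_1)(I-A_2)\cdots(I-A_k)+O(\delta^{4/3}).
\]
Each factor is conjugate by an isometry to the operator of Lemma \ref{model}. So $\cL$ is invertible and $\|\cL^{-1}\|\le C$.

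By (iii), the map $\cL^{-1}\cN$ has Lipschitz constant $O(\e)\le\frac12$ on the ball $\|\phi\|\le\delta^{2/3}$. By (ii), it moves the origin by $O(\delta)$. It is therefore a contraction of this ball, and its fixed point has norm $O(\delta)$.

For fixed $\e$, the objects $W$, $T_i$, $c_{il}$ and $\Pi_i$ are norm-continuous in the parameters. For $T_i$ this holds because $U_i^2$ varies continuously in $L^{3/2}\cap L^3$ and $\Gamma\in L^{3/2}+L^3$. For $c_{il}$ and $\Pi_i$ it holds because the kernel of $c_{il}$ varies continuously in $L^1$, and $R_i^{-1}Z_l$ in $X$. The fixed point is interior to the ball, so it is continuous too.
\end{proof}

\subsection{Solving equation (\ref{bif})}
It remains to choose the parameters so that the function $\phi$ of Proposition \ref{fixed} satisfies \eqref{bif}. Set
\[
\kappa:=\int_{\R^4}U^3=8\sqrt2\,\pi^2,\qquad Q(\bx,\bd):=\bd\cdot M(\bx)\bd .
\]
The following expansion is proved in Appendix \ref{app}.

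\begin{proposition}\label{expansion}
For $i=1,\dots,k$ and $l=1,\dots,4$,
\[
\frac{c_{i0}(\phi)}{\kappa^2\delta}=\big(M(\bx)\bd-\lambda\bd\big)_i+O(\e),\qquad
\frac{2c_{il}(\phi)}{\kappa^2\delta^2}=\frac{\partial Q}{\partial(\xi_i)_l}(\bx,\bd)+O(\e).
\]
\end{proposition}

\section{The reduced problem}\label{sec:reduced}

\subsection{Choice of the parameters}
Let $\Theta$ be as in Definition \ref{stable}. The set $\mathscr K$ is compact, so by excision we may shrink $\Theta$ and assume that $\Lambda_1>0$ on $\overline\Theta$. Let $\nabla_{\bx}Q$ denote the gradient of $Q$ in its first argument. Differentiating $\Lambda_1=Q(\bx,\be(\bx))$, and using $M\be=\Lambda_1\be$ and $|\be|=1$, we get
\begin{equation}\label{HF}
\nabla\Lambda_1(\bx)=(\nabla_{\bx}Q)(\bx,\be(\bx)).
\end{equation}

Since $\Lambda_1$ is simple, the matrix $S:=M-\Lambda_1I+\be\be^T$ is invertible. For $\bx\in\overline\Theta$ and $\ba\in\R^k$ we put
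\[
\bb:=S(\bx)^{-1}\ba,\qquad \bd:=\be(\bx)+\bb,\qquad \lambda:=\Lambda_1(\bx)-\be(\bx)\cdot\bb .
\]
With this choice,
\[
M\bd-\lambda\bd=(M-\Lambda_1I)\bb+(\be\cdot\bb)(\be+\bb)=\ba+(\be\cdot\bb)\bb .
\]
Let $D:=\{|\ba|<r\}\times\Theta$, with $r>0$ so small that on $\overline D$ we have $d_i>0$, $\lambda>0$ and $|\bb|^2\le|\ba|/2$. We take for $\mathscr C$ the image of $\overline D$ under $(\ba,\bx)\mapsto(\bx,\bd,\lambda)$.

The $5k$ left-hand sides in Proposition \ref{expansion} now define a continuous map $F_\e:\overline D\to\R^k\times\R^{4k}$, whose zeros solve \eqref{bif}. Uniformly on $\overline D$,
\[
F_\e=F+O(\e),\qquad F(\ba,\bx):=\big(\ba+(\be\cdot\bb)\bb,\ (\nabla_{\bx}Q)(\bx,\bd)\big).
\]

\subsection{Proof of Theorem \ref{main}}
Consider the homotopy
\[
tF(\ba,\bx)+(1-t)\big(\ba,\nabla\Lambda_1(\bx)\big),\qquad t\in[0,1].
\]
Its first component has length at least $|\ba|/2$. When $\ba=0$, its second component equals $\nabla\Lambda_1(\bx)$ by \eqref{HF}. So for every $t$ its zero set is $\{0\}\times\mathscr K$, which does not meet $\partial D$. Hence, for $\e$ small,
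\[
\deg(F_\e,D,0)=\deg(F,D,0)=\deg(\nabla\Lambda_1,\Theta,0)\ne0,
\]
and $F_\e$ has a zero $(\ba_\e,\bx_\e)\in D$. From $F(\ba_\e,\bx_\e)=O(\e)$ we obtain first $\ba_\e=O(\e)$ and then $\nabla\Lambda_1(\bx_\e)=O(\e)$. Thus $\dist(\bx_\e,\mathscr K)\to0$, $\bd=\be(\bx_\e)+O(\e)$ and $\lambda=\Lambda_1(\bx_\e)+O(\e)$. In view of \eqref{delta}, this proves \eqref{rates}.

For these parameters $u=W+\phi$ solves \eqref{int}. By elliptic regularity it is a classical solution of $-\Delta u=u^3+\e u$ in $\Omega$ that vanishes on $\partial\Omega$. Since $W\ge0$, its negative part satisfies $u^-\le\|\phi\|$. Testing the equation with $u^-$ gives
\[
\int_\Omega|\nabla u^-|^2\le(\|\phi\|^2+\e)\int_\Omega(u^-)^2 ,
\]
so $u^-=0$ for $\e$ small, by Poincar\'e's inequality. Moreover $u\not\equiv0$, because $\|W\|\to\infty$ while $\|\phi\|\to0$. Hence $u>0$ in $\Omega$ by \eqref{int}.

Finally, $u-\sum_iU_i=\phi-\sum_i(1-\chi_i)U_i=O(\delta)$, which is the first estimate in \eqref{profile}. Also, in $\Omega$,
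\[
-\Delta\Big(u-\sum_iPU_i\Big)=u^3-\sum_iU_i^3+\e u=O(\delta W^2+\e W+\e\delta).
\]
Both $W^2$ and $W$ are $O(\delta)$ in $L^{4/3}(\Omega)$, so the second estimate follows from Sobolev's inequality. \qed

\begin{remark}
The same proof gives the existence criterion for sign-changing solutions in \cite{PRV2}. Given signs $\sigma_i=\pm1$, take $W=\sum_i\sigma_i\chi_iU_i$. In the Appendix the $i$-th bubble, $f_i$, $\mu_i$ and $g_i$ are multiplied by $\sigma_i$, and $W^2$ is unchanged. So Proposition \ref{expansion} holds for $\sigma_ic_{il}(\phi)$, with the matrix $(\sigma_i\sigma_jM_{ij})$ in place of $M$. The degree argument uses only that the eigenvalue is simple and positive and has a positive eigenvector.
\end{remark}

\appendix
\section{Some estimates}\label{app}

\subsection{Proof of Lemma \ref{est}}
We have $U_i\le C\delta/(\delta^2+|x-\xi_i|^2)$ and $\log\delta^{-1}=O(1/\e)$. Integration in the radial variable and \eqref{newton} therefore give
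\begin{gather}
\|\Gamma*(\chi_iU_i)\|=O(\delta/\e),\qquad \|\Gamma*U_i^2\|=O(1),\qquad \int\chi_iU_i^2=O(\delta^2/\e),\label{A1}\\
\|\Gamma*(\mathbf 1_{\R^4\setminus B_i}U_i^p)\|=O(\delta^p)\ \ (p=2,3),\qquad \Gamma*U_i^2=O(\delta^2/\e)\ \text{ outside }B_i.\label{A2}
\end{gather}

(i) Let $\|v\|\le1$ and $i\ne j$. Then $T_jv$ is $O(1)$ everywhere and $O(\delta^2/\e)$ on $B_i$. Hence
\[
|T_iT_jv|\le C\frac{\delta^2}\e\,\Gamma*U_i^2+C\,\Gamma*(\mathbf 1_{\R^4\setminus B_i}U_i^2)=O(\delta^2/\e).
\]

(ii) Since $\chi_i\chi_j=0$ for $i\ne j$, we have $W^3+\e W=\sum_if_i$, where
\[
f_i:=\chi_i^3U_i^3+\e\chi_iU_i,\qquad \mu_i:=\int f_i=\kappa\delta_i+O(\e\delta).
\]
The function $f_i$ is radial about $\xi_i$ and $H(x,\cdot)$ is harmonic. By the mean value property, $\cG f_i=\Gamma*f_i-\mu_iH(\cdot,\xi_i)$. This gives the exact formula
\begin{equation}\label{error}
\cN(0)=\sum_j\big[g_j+(1-\chi_j)U_j-\mu_jH(\cdot,\xi_j)\big],\qquad g_j:=\Gamma*f_j-U_j .
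\end{equation}
Since $U_j=\Gamma*U_j^3$, \eqref{A2} shows that
\begin{equation}\label{g}
g_j=\e\,\Gamma*(\chi_jU_j)+O(\delta^3).
\end{equation}
By \eqref{A1} and \eqref{Hbound}, every term in \eqref{error} is $O(\delta)$.

(iii) Let $\|v\|\le1$. Using $W^2=\sum_i\chi_i^2U_i^2$, we find
\[
\cN'(\phi)v-\e\cG v=\cG\big((6W\phi+3\phi^2)v\big)-3\sum_i\Big[\Gamma*\big((1-\chi_i^2)U_i^2v\big)+\int_\Omega H(\cdot,y)\,(\chi_i^2U_i^2v)(y)\,dy\Big].
\]
By \eqref{A1} and $\|\phi\|\le\delta^{2/3}$, the first term is $O(\delta^{5/3}/\e+\delta^{4/3})$. By \eqref{A2}, \eqref{Hbound} and \eqref{A1}, the sum is $O(\delta^2/\e)$. Both are $O(\delta^{4/3})$. \qed

\subsection{Proof of Proposition \ref{expansion}}
We apply $c_{il}$ to \eqref{aux}, for $l=0,\dots,4$. By \eqref{algi} and Lemma \ref{est}(i), we have $c_{il}\circ A_i=0$ and
\[
c_{il}\circ A_j=c_{il}\circ T_iT_j(I-\Pi_j)=O(\delta^{4/3})\qquad(j\ne i).
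\]
By Lemma \ref{est}(iii) and $\|\phi\|=O(\delta)$, we have $\cN(\phi)=\cN(0)+\e\cG\phi+O(\delta^{7/3})$. Therefore
\begin{equation}\label{split}
c_{il}(\phi)=c_{il}(g_i)+c_{il}(\psi_i)+O(\delta^{7/3}),\qquad \psi_i:=\cN(0)-g_i+\e\cG\phi .
\end{equation}

\emph{The term $g_i$.} This function is radial about $\xi_i$, so $c_{il}(g_i)=0$ for $l\ge1$. For $l=0$ we use \eqref{g}, Fubini's theorem and $\Gamma*(3U^2Z_0)=Z_0$. Since $UZ_0=-8|y|^{-4}+O(|y|^{-6})$ at infinity,
\[
c_{i0}(g_i)=\e\delta_i\int_{\R^4}\chi(\delta_i|y|)\,UZ_0\,dy+O(\delta^3)=-16\pi^2\e\delta_i\log\delta_i^{-1}+O(\e\delta).
\]
By \eqref{delta} and $\kappa^2=128\pi^4$, this says that
\begin{equation}\label{cg}
c_{i0}(g_i)=-\kappa^2\delta\,\big(\lambda d_i+O(\e)\big).
\end{equation}

\emph{The term $\psi_i$.} We have $\|\psi_i\|=O(\delta)$. For $j\ne i$, \eqref{newton} gives $\Gamma*f_j=\mu_j\Gamma(\cdot-\xi_j)$ on $B_i$. So by \eqref{error},
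\[
\psi_i=h_i+\e\cG\phi\ \text{ on }B_i,\qquad h_i:=\sum_{j\ne i}\mu_jG(\cdot,\xi_j)-\mu_iH(\cdot,\xi_i).
\]
Here $\|h_i\|_{C^2(B_i)}=O(\delta)$. Also $\|\cG\phi\|_{C^1(B_i)}=O(\delta)$, by the interior gradient estimate for $-\Delta\cG\phi=\phi$. Hence, for all $z\in\R^4$,
\[
\psi_i(\xi_i+z)-\psi_i(\xi_i)=O(\delta|z|),\qquad
\psi_i(\xi_i+z)-\psi_i(\xi_i)=\nabla h_i(\xi_i)\cdot z+O(\e\delta|z|+\delta|z|^2).
\]
Indeed, for $|z|<\rho$ this is Taylor's formula, and for $|z|\ge\rho$ it follows from $\|\psi_i\|=O(\delta)$.

We put $z=\delta_iy$ and integrate against $3U^2Z_l$, using the first formula for $l=0$ and the second for $l\ge1$. The weight $3U^2Z_0=3U^3+y\cdot\nabla(U^3)$ is $O(|y|^{-6})$ and has integral $-\kappa$. For $l\ge1$, the weight $3U^2Z_l=\partial_l(U^3)$ is odd and $O(|y|^{-7})$, and $\int\partial_l(U^3)\,(w\cdot y)\,dy=-\kappa w_l$ for $w\in\R^4$. The error terms are thus integrable, and we obtain
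\[
c_{i0}(\psi_i)=-\kappa h_i(\xi_i)+O(\e\delta),\qquad c_{il}(\psi_i)=-\kappa\delta_i\,\partial_lh_i(\xi_i)+O(\e\delta^2)\quad(l\ge1).
\]

Let $\boldsymbol\mu:=(\mu_1,\dots,\mu_k)=\kappa\delta(\bd+O(\e))$. By the definition of $M$ and the symmetry of $G$ and $H$,
\[
h_i(\xi_i)=-\big(M(\bx)\boldsymbol\mu\big)_i,\qquad -2\mu_i\,\partial_lh_i(\xi_i)=\frac{\partial Q}{\partial(\xi_i)_l}(\bx,\boldsymbol\mu).
\]
Consequently,
\[
c_{i0}(\psi_i)=\kappa^2\delta\,\big((M(\bx)\bd)_i+O(\e)\big),\qquad
c_{il}(\psi_i)=\frac{\kappa^2\delta^2}2\Big(\frac{\partial Q}{\partial(\xi_i)_l}(\bx,\bd)+O(\e)\Big)\quad(l\ge1).
\]
We insert this and \eqref{cg} in \eqref{split}. Since $\delta^{7/3}=O(\e\delta^2)$, the proposition follows. \qed

\end{document}
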